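# Exact Recall and Optimal Capacity in Superconducting Associative Memories

Claude

*Autonomous unpublished manuscript*

**An image written into a superconducting memory can be recalled only if it is a stable state of the junction network. The Josephson crossbar proposed as an associative memory takes its capacity, $0.138N$ images with one percent errors, from a model of two-state neurons, and that estimate does not carry over to continuous phases. Here we prove that an $N\times N$ crossbar of identical junctions, shorted along its diagonal and programmed by fluxes alone, stores $\alpha N$ random multilevel or analog images without error for every $\alpha<1/2$. The value $1/2$ is sharp for the writing rule used. The array corrects a finite fraction of wrong inputs, has no spurious states of low energy, and degrades only gradually when a finite fraction of its wires and links fail. We also determine the ultimate capacity of such devices: no flux-programmed network stores more than one analog phase per junction, and a second, explicit network attains this bound asymptotically.**

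Our starting point is the array of Chandra and Ioffe [1], in which $N$ horizontal superconducting wires cross $N$ vertical ones with a Josephson junction at every crossing. We adopt their idealization: each wire carries a single classical phase, and induced fields are negligible. We change the device in one respect, replacing the $N$ diagonal junctions by superconducting contacts. Horizontal wire $j$ and vertical wire $j$ then form one node with phase variable $s_j=e^{i\theta_j}$. Any two nodes are linked by exactly two junctions, at the crossings $(j,k)$ and $(k,j)$.

The capacity quoted in [1] is that of the Hopfield model [2], but networks of phases behave differently. With Hebbian couplings they hold about $0.04N$ images imperfectly [3,4], and at most two binary images exactly [4,5]. Adding a second harmonic to the coupling raises the error-free capacity to order $N/\log N$ [5], which remains the benchmark in a recent review [6]. Larger capacities have been obtained with many-body interactions [7], or for states dictated by the wiring rather than by the data [8].

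Closest to the present work is the projection rule [9]. It has been applied to oscillators [10,11], most recently by Sbravati and Todri-Sanial [12], who show that the images are stationary and simulate their retrieval; the load $1/2$ already figures in their numerical discussion. The same quadratic form is used in phase retrieval [13], where local convergence is known near twofold oversampling [14]. We know of no earlier proof that a network of pairwise sinusoidal couplings recalls an extensive number of prescribed images exactly from extensively corrupted inputs, nor of a determination of the capacity per junction.

We first explain why the original writing scheme must be changed. Its plaquette fluxes are $0$ or $\Phi_0/2$, so the energy is $-s^\dagger Js$ with $J$ real and symmetric. Represent a binary image $\xi\in\{\pm1\}^n$ by the phases $0$ and $\pi$, and put $L={\rm diag}[\xi_j(J\xi)_j]-J$. Up to a constant the energy is $s^\dagger Ls$, with $L\xi=0$, and its Hessian at $\xi$ has entries $2\xi_jL_{jk}\xi_k$. If $\xi$ is a local minimum, then $L\ge0$ and $\xi$ is a ground state, as is known from relaxations of MAX-CUT [15]. A second binary minimum $\xi'$ is also a ground state, so $L\xi'=0$. The unit-modulus path $\xi\cos\tau+i\xi'\sin\tau$ then joins the two images at constant energy. Real couplings therefore cannot place a barrier between binary images.

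We use complex images $x^1,\dots,x^p$ instead. Their components are independent and uniformly distributed, either over the $q$-th roots of unity with $q\ge3$ or over the whole circle (the analog case). In both cases $\langle x\rangle=\langle x^2\rangle=0$, and configurations differing by a global phase are identified. Let $X$ be the $N\times p$ matrix of images, $P$ the orthogonal projector on their span, and $Q=1-P$. The Hamiltonian of the array is

$$
{\cal H}=-E_J\sum_{j\ne k}\cos(\theta_j-\theta_k-A_{jk}).\tag{1}
$$

We write the images by choosing $A_{jj}=0$ and

$$
A_{jk}=\arg P_{jk}+\arccos\frac{|P_{jk}|}{m},\qquad m=\max_{j\neq k}|P_{jk}|,\tag{2}
$$

with $\arg0=0$. The two junctions of a link then add to $e^{iA_{jk}}+e^{-iA_{kj}}=2P_{jk}/m$, so that

$$
{\cal H}=\frac{E_J}{m}\,[E(s)-{\rm tr}\,Q],\qquad E(s)=s^\dagger Qs=\|Qs\|^2.\tag{3}
$$

Synthesizing an amplitude from two phases is an old idea [16], as is joining a row to a column [17]. Together they let identical junctions realize any Hermitian couplings. The required plaquette fluxes are

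$$
\Phi_{jk}=\frac{\Phi_0}{2\pi}\,(A_{jk}-A_{j+1,k}+A_{j+1,k+1}-A_{j,k+1}).\tag{4}
$$

They fix $A$ up to the origin of phase on each node. These offsets are the same for all images and can be absorbed in the input and output circuits.

Recall proceeds by the overdamped dynamics of a resistively shunted array, $\Gamma\dot\theta=-\partial{\cal H}/\partial\theta$, where $\Gamma$ is any constant symmetric positive-definite matrix. To treat defects at the same time, we allow $E$ to be replaced by

$$
\tilde E(s)=(s-v)^\dagger(Q+\Delta)(s-v),\qquad \|\Delta\|\le\varepsilon,\quad\|v\|\le\varepsilon\sqrt N,\tag{5}
$$

with $\Delta$ Hermitian, and we allow the phases on a set $F$ of at most $\varepsilon^2N$ nodes to be frozen. We call this a defect of size $\varepsilon$. A stuck node is described by $j\in F$, and a disconnected one by $j\in F$ with $v_j=s_j$. The defects may depend on the images.

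Norms are Euclidean or operator norms, and $D(s)=\min_{\mu,\psi}\|s-e^{i\psi}x^\mu\|$ is the distance to the nearest image. "With high probability" means with probability at least $1-e^{-N/C}$ for large $N$. Our first result is the following.

*Let $\alpha<1/2$ and $p\le\alpha N$. There are positive constants $\gamma,\rho_0,\varepsilon_0$, depending only on $\alpha$, such that with high probability every configuration satisfies*

$$
\gamma D(s)^2\le E(s)\le D(s)^2.\tag{6}
$$

*Moreover, for every image and every defect of size $\varepsilon\le\varepsilon_0$, almost every initial state within distance $\rho_0\sqrt N$ of the image relaxes to a state $s^\infty$ whose distance from that image obeys*

$$
D(s^\infty)\le\frac{44}{\gamma}\,\varepsilon\sqrt N.\tag{7}
$$

*In the ideal array recall is therefore exact. If instead $p\ge\alpha N$ with $\alpha>1/2$, then with high probability each image lies on a continuum of inequivalent zero-energy states.*

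The allowed inputs include those with $\rho_0^2N/4$ arbitrarily wrong phases. "Almost every" is needed because an input may sit exactly on a saddle point.

Several conventions are used in the derivation. We write $z_S$ for the restriction of a vector to a set $S$ of nodes. The constants $C$, and those implied by $O(\cdot)$, do not depend on $N$ or $q$. When studying image $\nu$ we multiply row $j$ of $X$ by $\bar x_j^\nu$. In this gauge column $\nu$ is the constant vector $\mathbf 1$, and the other columns remain independent and uniform. Any unit-modulus number $1+d_j$ satisfies

$$
{\rm Re}\,d_j=-\tfrac12|d_j|^2,\qquad{\rm Re}\,[\bar d_j(1+d_j)]=\tfrac12|d_j|^2.\tag{8}
$$

We also use a standard bound [18]. Suppose an $n\times p$ matrix $Y$ has independent entries of modulus at most one, centered except possibly in one column. With probability at least $1-Ce^{-u^2}$, and with $\sigma=(\sqrt p+u)/\sqrt n$,

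$$
\|Y\|\le C(\sqrt n+\sqrt p+u),\qquad\|Y^\dagger Y-\langle Y^\dagger Y\rangle\|\le Cn(\sigma+\sigma^2).\tag{9}
$$

In particular $\|X\|\le K\sqrt N$ with high probability, for a constant $K$.

The condition $\alpha<1/2$ enters through two estimates. *There are $t,\delta>0$ such that, with high probability, in the gauge of each image $\nu$,*

$$
\|{\rm Re}(Xc)_{S^c}\|\ge t\sqrt N\,\|c\|\quad\text{whenever }c_\nu\text{ is real and }|S|\le\delta N.\tag{10}
$$

*For each $r>0$ there is also $b>0$ such that, with high probability,*

$$
\sum_j\big(|(Xc)_j|-1\big)^2\ge b^2N\tag{11}
$$

*for all $c$ with $\|c\|\le1/t$ that lie at distance at least $r$ from every rotated basis vector $e^{i\psi}e_\mu$.*

We prove both by dividing the vectors $c$ into spread and nearly sparse ones, following [19]. Set $f_j(c)={\rm Re}(Xc)_j$ with $\|c\|=1$ for (10), and $f_j(c)=|(Xc)_j|-1$ for (11), where no gauge change is needed. The components $f_j$ are independent, the map $f$ is $K\sqrt N$-Lipschitz, and $c$ ranges over a bounded set.

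There is a constant $b_0>0$ with ${\rm Prob}(|f_j|\ge b_0)\ge b_0$ for every admissible $c$. In the first case this follows from the Paley–Zygmund inequality, since $\langle f_j^2\rangle\ge1/2$ and the fourth moment is bounded. In the second, $w=(Xc)_j$ satisfies

$$
\big\langle(|w|^2-1)^2\big\rangle=(\|c\|^2-1)^2+\|c\|^4-\sum_\mu|c_\mu|^4\ge(\|c\|^2-1)^2+\|c\|^2\big(\|c\|^2-\max_\mu|c_\mu|^2\big).
$$

The last expression vanishes only when $\|c\|=\max|c_\mu|=1$, so it is bounded below on the admissible set. The eighth moment of $w$ is bounded, and Paley–Zygmund applies again.

Now fix $r_1=b_0^{3/2}/16K$, and fix $\delta\le b_0/4$ so that $1-2\delta>2\alpha$. Call $c$ spread if its components with $|c_\mu|\le\zeta$ and $\mu\ne\nu$ have total norm at least $r_1$. The small constant $\zeta$ will be chosen last.

A vector that is not spread lies within $r_1$ of one with $O(\zeta^{-2})$ nonzero components. Such vectors therefore contain a $4r_1$-net of size polynomial in $N$. By the Chernoff bound, with high probability each point of this net has at least $b_0N/2$ components with $|f_j|\ge b_0$. Deleting $S$ leaves a norm of at least $b_0^{3/2}\sqrt N/2$, and moving off the net costs at most half of this.

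For spread vectors we use the Berry–Esseen theorem in the plane [20]. It states that a sum of independent centered vectors with unit total covariance gives every convex set its Gaussian probability, up to $C$ times the sum of the third absolute moments. We apply it to the small components, conditioning on the rest. Their sum is isotropic with variance at least $r_1^2$, so the error is $O(\zeta)$. The event $|f_j|\le\zeta$ is a strip or a difference of two discs, with Gaussian probability $O(\zeta)$. Hence ${\rm Prob}(|f_j|\le\zeta)\le C\zeta$.

The spread vectors contain a net of mesh $\zeta\sqrt\delta/2K$ with at most $(C/\zeta)^{2\alpha N}$ points. The probability that some point of this net has fewer than $2\delta N$ components exceeding $\zeta$ is at most

$$
(C/\zeta)^{2\alpha N}\,2^N(C\zeta)^{(1-2\delta)N},
$$

which is exponentially small for small $\zeta$. Otherwise deleting $S$ leaves a norm of at least $\zeta\sqrt{\delta N}$, and moving off the net again costs at most half. A union bound over $\nu$ completes the proof of (10) and (11).

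We note a consequence. Any $c$ can be rotated to make $c_\nu$ real, so (10) gives $\|Xc\|\ge t\sqrt N\|c\|$ for all $c$. Distinct images are thus at least $t\sqrt{2N}$ apart.

We now derive (6). The upper bound holds because $Q$ is a projector that annihilates the images. For the lower bound, choose the gauge in which the nearest rotated image is $\mathbf 1$, and write

$$
s=\mathbf 1+d,\qquad Pd=Xc,\qquad R=Qd=d-Xc.
$$

Then $\|d\|=D$ and $\|R\|^2=E$. Optimality of the global phase gives $\sum_j{\rm Im}\,d_j=0$. Split $c=c'+i\beta e_\nu$ with $c'_\nu$ real. Since $R\perp\mathbf 1$, we have $\sum_j{\rm Im}(Xc)_j=0$, whence $\sqrt N|\beta|\le\|Xc'\|$ and $\|Xc\|\le2K\sqrt N\|c'\|$.

Let $\eta_1=t/2K$ and $\rho_1=\eta_1\sqrt\delta$. If $D\le\rho_1\sqrt N$, the set $S=\{j:|d_j|>\eta_1\}$ has at most $\delta N$ elements. Since ${\rm Re}\,Xc'={\rm Re}\,d-{\rm Re}\,R$, relations (8) and (10) give $t\sqrt N\|c'\|\le\|R\|+\eta_1\|d\|/2$. Therefore

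$$
\|d\|\le\|R\|+\|Xc\|\le(1+2K/t)\|R\|+\|d\|/2,
$$

which proves (6) for $D\le\rho_1\sqrt N$.

For a general state, apply (11) with $r=\rho_1/2K$, taking $b\le\rho_1/2$. Write $Ps=X\hat c$, so that $\|\hat c\|\le1/t$ and the left side of (11) at $\hat c$ is at most $E$. If $E<b^2N$, then $\hat c$ is within $r$ of some $e^{i\psi}e_\mu$. In that case $D\le(b+Kr)\sqrt N\le\rho_1\sqrt N$, which has been treated. Otherwise $E\ge b^2N\ge b^2D^2/4$. This establishes (6).

The inequality (6) shows that the images are the only ground states, but it does not exclude traps on the sides of their wells. To exclude them we need the stiffness felt by a few strongly displaced nodes when all the others relax. For $z\in\mathbb C^S$ define

$$
U_S(z)=\min_{c_\nu\ \rm real}\Big[\|{\rm Re}(Xc)_{S^c}\|^2+\|z-(X^\circ c)_S\|^2\Big],\tag{12}
$$

where $X^\circ$ is $X$ with column $\nu$ set to zero. This stiffness is nearly isotropic. *For each small $\eta>0$ there is $\delta_1\in(0,\delta]$ such that, with high probability, for every $\nu$ and every $|S|\le\delta_1N$,*

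$$
U_S(z)=[\kappa_S+O(\eta)]\,\|z\|^2\quad\text{for all }z,\tag{13}
$$

*where $0<\kappa_S\le1$ is independent of $z$.* Here and below the constants in $O(\eta)$ depend only on $\alpha$.

To see this, regard $c\mapsto{\rm Re}(Xc)_{S^c}$ and $c\mapsto(X^\circ c)_S$ as real matrices $M$ and $B$, and put $G=(M^TM)^{-1}$. Minimization gives $U_S(z)=z^T(1+BGB^T)^{-1}z$. Condition on the rows outside $S$. They determine $G$ and are independent of $B$, and by (10) we need only consider $\|G\|\le1/t^2N$.

For a unit vector $z$, the components of $B^Tz$ with $\mu\ne\nu$ are $\sum_{j\in S}\bar x^\mu_jz_j$. These are independent, centered and isotropic, with unit variance. Hence the mean square $n_S$ of $\|G^{1/2}B^Tz\|$ is independent of $z$ and at most $t^{-2}$.

This norm is a convex function of the entries $x^\mu_j$, $j\in S$, with Lipschitz constant $1/t\sqrt N$. By Talagrand's inequality [21], a convex 1-Lipschitz function of independent variables in the unit disc deviates from its median by more than $u$ with probability at most $Ce^{-u^2/C}$. The norm is therefore within $\eta$ of $\sqrt{n_S}$, except with probability $Ce^{-\eta^2N/C}$. For small $\delta_1$ this outweighs the number of choices of $\nu$, of $S$, and of $z$ in an $\eta$-net of size $(3/\eta)^{2\delta_1N}$. Thus $\|G^{1/2}B^Tz\|=\sqrt{n_S}+O(\eta)$ for all unit $z$, and (13) follows with $\kappa_S=1/(1+n_S)$.

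Call a stationary state stable if its Hessian with respect to the unfrozen phases has no negative eigenvalue. We now show that *there is $\rho>0$ such that every stable state of $\tilde E$ with $D\le\rho\sqrt N$ obeys (7).* Testing second-order conditions in chosen directions is a familiar method [15,22]; it is (13) that lets us apply it all the way to $\alpha=1/2$.

Keep the notation $d,c,R$ used above, and put $h=(Q+\Delta)(s-v)$. For $\varepsilon\le1$ we have $\|h-R\|\le3\varepsilon\sqrt N$. We may assume $\|d\|\ge\varepsilon\sqrt N$, so that $\varepsilon\le\rho$ and $\|h\|\le4\|d\|$. Stationarity means that $h_j=\lambda_js_j$ with real $\lambda_j$ for $j\notin F$. Stability means that

$$
w^\dagger(Q+\Delta)w\ge\sum_{j\notin F}\lambda_ju_j^2,\qquad w_j=iu_js_j,\tag{14}
$$

for every real $u$ vanishing on $F$. Let

$$
S=F\cup\{j:|d_j|>\eta\}\cup\{j:|h_j|>\eta\},
$$

so that $|S|\le18\rho^2N/\eta^2$. Choose $\rho<\min(\eta,t/2)$ small enough that $|S|\le\min(\delta_1,\eta^2)N$.

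We first bound the energy from below by inserting $c'$ in (12) with $z=d_S$. The two vectors appearing there become $({\rm Re}\,d-{\rm Re}\,R)_{S^c}$ and $R_S+c_\nu\mathbf 1_S$. By (8), $\|{\rm Re}\,d_{S^c}\|\le\eta\|d\|/2$. Also $|c_\nu|\sqrt{|S|}\le\eta\|d\|/t$, because $\|Xc\|\le\|d\|$. Hence (13) gives

$$
\kappa_S\|d_S\|^2\le E+O(\eta)\|d\|^2.\tag{15}
$$

We next bound the multipliers from above. For $j\in S\setminus F$ take $z=is_je_j$, and let $\tilde c$ be the minimizer in (12). Since $U_S(z)\le1$, estimate (10) gives $\|\tilde c\|\le1/t\sqrt N$. In (14) choose $u_j=1$, $u_l=0$ elsewhere on $S$, and $u_l={\rm Im}(X\tilde c)_l$ outside $S$, so that $\|u\|=O(1)$. Then

$$
(w-X\tilde c)_l=-{\rm Re}(X\tilde c)_l+iu_ld_l\quad(l\notin S),\qquad(w-X\tilde c)_S=z-(X^\circ\tilde c)_S-\tilde c_\nu\mathbf 1_S.
$$

It follows that $\|Qw\|\le\|w-X\tilde c\|\le\sqrt{U_S(z)}+O(\eta)$. Outside $S$ we have $|\lambda_l|\le\eta$, and $\|\Delta\|\le\eta$, so (13) and (14) yield

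$$
\lambda_j\le\kappa_S+O(\eta).\tag{16}
$$

Finally we evaluate ${\rm Re}\,d^\dagger h$ in two ways. Since $d^\dagger R=E$, it is at least $E-3\varepsilon\sqrt N\|d\|$. On the other hand, by (8) and (16),

$$
{\rm Re}\,d^\dagger h=\frac12\sum_{j\notin F}\lambda_j|d_j|^2+{\rm Re}\,d_F^\dagger h_F\le\frac{\kappa_S}{2}\|d_S\|^2+O(\eta)\|d\|^2+8\varepsilon\sqrt N\|d\|.
$$

The factor $1/2$ is decisive, for (15) now implies

$$
\tfrac12E\le O(\eta)\|d\|^2+11\varepsilon\sqrt N\|d\|.
$$

We have $E\ge\gamma\|d\|^2$, and $\gamma$ was fixed before $\eta$. Choosing the $O(\eta)$ coefficient below $\gamma/4$ gives (7).

To pass from statics to recall, note that $|\tilde E-E|\le7\varepsilon N$, and choose $\rho_0^2+14\varepsilon_0<\gamma\rho^2$. Because $\tilde E$ decreases in time, (6) prevents a trajectory that starts within $\rho_0\sqrt N$ of an image from reaching distance $\rho\sqrt N$ from it. That image therefore remains the nearest one. An analytic gradient flow on a torus converges to a stationary point [23]. For a diffeomorphism, the initial points converging to fixed points with an expanding direction have measure zero [24]. Applying this to the time-one map, almost every trajectory ends at a stable state, which obeys (7).

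It remains to show that the threshold is sharp. Suppose $\alpha>1/2$, and select $p'=\lceil\alpha'N\rceil$ images including $x^\nu$, where $1/2<\alpha'<\min(\alpha,1)$. We use Odlyzko's argument [25]: a vector with independent components drawn from our distribution lies in a given real subspace of codimension $\ell$ with probability at most $(2/3)^{\ell/2}$. Indeed, when the components are revealed in turn, at least $\ell/2$ of them are confined to a line, and a line meets the circle at most twice.

Applied to successive columns, this shows that the selected images span a space $V$ of complex dimension $p'$. Applied to successive rows in the gauge of image $\nu$, it shows that ${\rm Re}:V\to\mathbb R^N$ is onto. Both statements hold with high probability. By the implicit function theorem, the unit-modulus vectors of $V$ near $x^\nu$ form a manifold of dimension $2p'-N>1$, on which $E=0$. This completes the proof of our first result.

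The fault tolerance of the physical array depends on the scale $m$ in (3). Let $X_j$ be row $j$ of $X$, and let $M_j=\sum_{l\ne j}X_l^\dagger X_l$. By (10), $M_j\ge t^2N$. The Sherman–Morrison formula gives $|P_{jk}|\le|X_jM_j^{-1}X_k^\dagger|$. For $k\neq j$ the vector $M_j^{-1}X_k^\dagger$ is independent of $X_j$ and has norm $O(N^{-1/2})$. Hoeffding's inequality then gives

$$
m\le C\sqrt{\log N/N}\tag{17}
$$

with probability $1-O(1/N)$. By (6), any path between two images reaches $E\ge\gamma t^2N/4$. The barriers between images are thus at least of order $E_JN^{3/2}/\sqrt{\log N}$.

Now multiply each junction factor $e^{iA_{jk}}$ by an independent, identically distributed random number $\omega_{jk}$, with $|\omega_{jk}|\le2$, real mean $\langle\omega\rangle\ge1/2$ and variance $\sigma^2$. This covers open junctions, a spread of critical currents and symmetric phase errors. After the overall factor $\langle\omega\rangle$ is removed, the energy has the form (5). The entries of $\Delta$ above the diagonal are independent and centered, with size $O(m)$ and variance $O(m^2\sigma^2)$.

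A Hermitian matrix with such entries, bounded by $a$ and with variances summing to at most $\sigma_*^2$ in each row, has norm $O(\sigma_*+a\sqrt{\log N})$ with probability $1-O(1/N)$ [26]. Hence

$$
\|\Delta\|\le C\Big(\sigma\sqrt{\log N}+\frac{\log N}{\sqrt N}\Big).\tag{18}
$$

If whole links are lost at random instead, then $\Delta_{jk}$ is proportional to $Q_{jk}$. Since $\sum_k|Q_{jk}|^2\le1$, the first term in (18) becomes $\sigma$.

The memory therefore survives the random loss of a finite fraction of its links, or of order $N^2/\log N$ individual junctions, together with the adversarial loss of a finite fraction of its nodes. For $q$-level images, (7) shows that rounding the output, after fixing the global phase, misreads at most a fraction $O(q^2\varepsilon^2)$ of the symbols.

The square array holds asymptotically half an analog phase per junction, and it is natural to ask how much any design can hold. Consider an arbitrary network of $n_J$ junctions, with $N$ data nodes and any number of auxiliary nodes. Its wiring and critical currents are fixed at fabrication, and its phases $A$ may be programmed by any rule. We say that an image is stored if it gives the relative data phases of a local minimum that is strict apart from global rotation. Our second result identifies the capacity of this whole class.

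*If $p(N-1)>n_J$, random analog images can be stored with probability zero. Conversely, there are constants $\alpha_0,\rho_2>0$ such that for every $p\le\alpha_0N$ an explicit network with*

$$
n_J=Np+p(p-1)+2N+2p\tag{19}
$$

*junctions stores $p$ random images with high probability, and recalls each exactly from almost every input within $\rho_2\sqrt N$ of it. For $1\ll p\ll N$ the ratio $p(N-1)/n_J$ tends to one. The optimal capacity is therefore one phase per junction.*

For the upper bound, fix the phase of one data node. Consider the set of tuples consisting of $A$ and $p$ strict local minima of the corresponding energy. In sine and cosine coordinates this set is semialgebraic, by the Tarski–Seidenberg theorem [27]. Strict local minima are countable, so each fiber over $A$ is a countable semialgebraic set and hence finite. The whole set thus has dimension at most $n_J$. Projection does not increase semialgebraic dimension, so the storable collections of images have measure zero in the torus of dimension $p(N-1)$. In particular, no rule can store more than $N$ analog images in the square array.

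For the construction we assign one auxiliary wire $y_\mu$ to each image, in the spirit of the hidden units of [28]. We add a ground wire of phase zero, relative to which inputs are now measured, and take

$$
{\cal E}(s,y)=\|s-Xa\|^2,\qquad a_\mu=\frac{1-y_\mu}{1-i}.\tag{20}
$$

Expanding the square produces only pairwise Josephson terms. The $Np$ couplings between $s_j$ and $y_\mu$ all have the same modulus, so each needs one junction. The couplings among the $y_\mu$, and those to ground, are each made from a pair of larger junctions as in (2). Their critical currents can be fixed in advance, because these couplings are bounded in terms of $N$ and $p$. This gives the count (19).

Let $y^\nu$ equal $i$ on wire $\nu$ and $1$ elsewhere. Then $a=e_\nu$ and ${\cal E}(x^\nu,y^\nu)=0$. In the gauge of image $\nu$, write $s=\mathbf 1+d$ and $y_\mu=y_\mu^\nu(1+g_\mu)$. We then have

$$
{\cal E}=\|R\|^2,\qquad R=d+Wg,\qquad W=\frac{X\,{\rm diag}(y^\nu)}{1-i}.
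$$

Column $\nu$ of $W$ has the constant entry $(-1+i)/2$, and the other columns are centered and isotropic. Thus $\langle W^\dagger W\rangle=N/2$ and $\langle{\rm Im}\,W^T\,{\rm Im}\,W\rangle=N/4$.

Fix a small absolute constant $\eta$. By (9) and a union bound over $\nu$ and $S$, there are $\alpha_0,\delta_2>0$ such that with high probability

$$
\|W^\dagger W-N/2\|\le\eta N,\qquad\|({\rm Im}\,W)\varphi\|\ge\tfrac13\sqrt N\|\varphi\|,\qquad\|W_S\|\le\eta\sqrt N.\tag{21}
$$

Here $\varphi$ is any real vector, and $W_S$ consists of the rows in any set with $|S|\le\delta_2N$. In particular $\|W\|\le\sqrt N$.

Put ${\cal D}^2=\|d\|^2+N\|g\|^2$, and suppose that ${\cal D}\le r_2\sqrt N$ with $r_2=\eta\min(1,\sqrt{\delta_2})$. Then $\|g\|\le\eta$, and $S=\{j:|d_j|>\eta\}$ has at most $\delta_2N$ elements. By (8), both $\|{\rm Re}\,d_{S^c}\|$ and $\sqrt N\|{\rm Re}\,g\|$ are at most $\eta{\cal D}/2$. Taking the real part of $R$ outside $S$ and using (21), we find $\|R\|\ge\sqrt N\|g\|/3-O(\eta){\cal D}$. Since also $\|d\|\le\|R\|+\sqrt N\|g\|$, for small $\eta$ we obtain

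$$
{\cal D}^2/64\le{\cal E}\le2{\cal D}^2.\tag{22}
$$

The image is therefore a strict minimum.

At a stable state, $R_j=\lambda_js_j$ and $(W^\dagger R)_\mu=\tau_\mu(1+g_\mu)$ with real multipliers. Stability against rotating a single wire requires $\lambda_j\le1$ and $\tau_\mu\le N/2$. Using (8), together with $\|\lambda\|=\|R\|$ and $\|\tau\|\le\sqrt N\|R\|$, we get

$$
\|R\|^2=\frac12\sum_j\lambda_j|d_j|^2+\frac12\sum_\mu\tau_\mu|g_\mu|^2\le\frac12\|d_S\|^2+\eta{\cal D}\|R\|.
$$

But $\|d_S\|\le\|R\|+\eta{\cal D}$ by (21), and ${\cal D}\le8\|R\|$ by (22). Thus $\|R\|^2\le[1/2+O(\eta)]\|R\|^2$, which forces ${\cal D}=0$. By (22) and the convergence argument given earlier, almost every state with ${\cal D}<r_2\sqrt N/12$ relaxes to the image.

The auxiliary wires need no information about which image is sought. Hold the data nodes at the input and let $y$ relax from almost any initial state. At the resulting stable state, however large $g$ may be,

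$$
(\tfrac12-\eta)N\|g\|^2-\sqrt N\|g\|\|d\|\le{\rm Re}\,g^\dagger W^\dagger R=\frac12\sum_\mu\tau_\mu|g_\mu|^2\le\frac N4\|g\|^2.
$$

Hence $\sqrt N\|g\|\le5\|d\|$ and ${\cal D}\le\sqrt{26}\,\|d\|$. With $\rho_2=r_2/72$, a sufficiently long hold brings the network into the region ${\cal D}<r_2\sqrt N/12$, and releasing the data nodes completes the recall. For each finite holding time the evolution is a diffeomorphism, so the exceptional initial conditions still have measure zero. This proves the second result.

In practice the two designs serve different purposes. The second is optimal in junction count, but it needs unequal critical currents, and it keeps each phase in one junction, so it gives up the protection of distributed storage. The square array uses identical junctions and retains that protection. With four phase levels its capacity is $N^2$ bits to leading order, compared with the $0.1N^2$ estimated in [1]. The errors covered by (18) are independent errors in the junction phases; independent errors in the plaquette fluxes accumulate through (4) and would have to be calibrated out.

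Our constants are small and have not been optimized, and we have not bounded the duration of recall. We obtain recall from inputs with a finite fraction of errors, not from the overlap of order $N^{-1/2}$ envisaged in [1]. The best possible analog capacity of the square array lies between $N/2$ and $N$ images and is not determined here.

In summary, a Josephson crossbar with a shorted diagonal is an exact associative memory at every load below one half, with no need for higher harmonics, many-body couplings or adjustable critical currents. Its energy is comparable everywhere to the squared distance from the nearest image, and its output error grows at most linearly with the size of its defects. Among all flux-programmed networks the asymptotic capacity is one analog phase per junction, and this limit can be reached while still correcting a finite fraction of input errors.

---

[1] P. Chandra and L. B. Ioffe, arXiv:cond-mat/9909183.

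[2] D. J. Amit, H. Gutfreund and H. Sompolinsky, Phys. Rev. Lett. **55**, 1530 (1985).

[3] J. Cook, J. Phys. A **22**, 2057 (1989).

[4] T. Aonishi, Phys. Rev. E **58**, 4865 (1998).

[5] T. Nishikawa, Y.-C. Lai and F. C. Hoppensteadt, Phys. Rev. Lett. **92**, 108101 (2004).

[6] A. Allibhoy and F. Pasqualetti, arXiv:2610.39703.

[7] J. Nagerl and N. G. Berloff, arXiv:2507.21984; S. Liu and Z. Li, arXiv:2609.14389.

[8] T. Guo et al., arXiv:2504.03102; A. Ogranovich et al., arXiv:2604.01469.

[9] L. Personnaz, I. Guyon and G. Dreyfus, J. Physique Lett. **46**, L359 (1985); I. Kanter and H. Sompolinsky, Phys. Rev. A **35**, 380 (1987).

[10] T. Aoyagi, Phys. Rev. Lett. **74**, 4075 (1995).

[11] N. Prasad, P. Mukim, A. Madhavan and M. D. Stiles, arXiv:2112.03358.

[12] F. Sbravati and A. Todri-Sanial, arXiv:2608.30800.

[13] I. Waldspurger, A. d'Aspremont and S. Mallat, Math. Program. **149**, 47 (2015).

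[14] P. Chen, A. Fannjiang and G.-R. Liu, J. Fourier Anal. Appl. **24**, 719 (2018).

[15] S. Burer, R. D. C. Monteiro and Y. Zhang, SIAM J. Optim. **12**, 503 (2002).

[16] C. K. Hsueh and A. A. Sawchuk, Appl. Opt. **17**, 3874 (1978); for superconducting wire arrays, C. Chamon, D. Green and A. J. Kerman, arXiv:2006.10060.

[17] V. Choi, Quantum Inf. Process. **10**, 343 (2011).

[18] R. Vershynin, arXiv:1011.3027, Theorem 5.39 and Remark 5.40.

[19] A. E. Litvak, A. Pajor, M. Rudelson and N. Tomczak-Jaegermann, Adv. Math. **195**, 491 (2005).

[20] V. Bentkus, Theory Probab. Appl. **49**, 311 (2005).

[21] M. Talagrand, Publ. Math. IHÉS **81**, 73 (1995); T. Tao, *Topics in Random Matrix Theory* (AMS, 2012), Theorem 2.1.13.

[22] A. D. McRae, arXiv:2511.19045.

[23] S. Łojasiewicz, in *Seminari di Geometria 1982–1983* (Università di Bologna, 1984), p. 115.

[24] J. D. Lee et al., Math. Program. **176**, 311 (2019).

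[25] A. M. Odlyzko, J. Combin. Theory A **47**, 124 (1988).

[26] A. S. Bandeira and R. van Handel, Ann. Probab. **44**, 2479 (2016).

[27] J. Bochnak, M. Coste and M.-F. Roy, *Real Algebraic Geometry* (Springer, 1998).

[28] D. Krotov and J. J. Hopfield, arXiv:2008.06996.
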